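# Characterization of flow equivalence for free actions of $\mathbb Z^d$ and $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the cocycles of a free $\mathbb R^d$-action on a finite-dimensional compact space that are cohomologous to bi-Lipschitz time changes. It follows that every leafwise homotopy equivalence between such actions is leafwise homotopic to a homeomorphism. As an application, two free minimal Cantor $\mathbb Z^d$-systems have homeomorphic suspensions exactly when they are bounded orbit injection equivalent. This was previously known for $d\le2$.

## 1 Introduction

We study when a continuous map that carries the orbits of one $\mathbb R^d$-action into those of another can be deformed to a homeomorphism. The question arises in the classification of aperiodic tilings and multidimensional symbolic systems.

An action of $\mathbb Z^d$ on a Cantor set $X$ has a suspension $\Sigma X$, a compact space on which $\mathbb R^d$ acts. Two actions are *flow equivalent* if their suspensions are homeomorphic. For $d=1$, Parry and Sullivan [16] described this relation in terms of the discrete systems. Lightwood and Ormes [15] introduced a higher-rank counterpart, *bounded orbit injection equivalence*, and proved that it coincides with flow equivalence for free minimal $\mathbb Z^2$-actions. Latrémolière and Ormes [14] characterized it through $C^*$-algebras for every $d$, but the link with suspensions remained confined to $d\le2$. To our knowledge, the following question has stayed open.

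> Is bounded orbit injection equivalence the same as flow equivalence when $d\ge3$?

We prove that it is. The answer comes from a theorem about all free $\mathbb R^d$-actions on finite-dimensional compact spaces. That theorem also gives, for these actions, the foliated analogue of the Borel conjecture: leafwise homotopy equivalence implies homeomorphism. No restriction on $d$ is needed, and $d=4$ is included.

**Remark 1.1 (Averaging).** For $d=1$ one can average the map along orbits, as in Schwartzman's work [17]. Averaging also works for uniquely ergodic actions, because the map is then almost linear on large pieces of orbits. Homeomorphisms of uniquely ergodic tiling spaces are described in [12], and equicontinuous torus-like laminations are classified in [3]. In general the map need not be almost linear, and an average of invertible matrices can be singular.

The difficulty is that injectivity is not a convex condition. Interpolating an orbit injection gives a map $f$ between suspensions that is only a quasi-isometry on each orbit. We must make it injective on all orbits at once, and partitions of unity cannot patch local solutions. Even the related problem for a single lattice in the plane, with no equivariance, was solved only recently [5].

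Benešová and Kružík [1] met this obstacle in nonlinear elasticity. Their key idea is that uniform closeness can replace convexity. Two sufficiently close planar bi-Lipschitz maps can be joined across a thin layer, with a bi-Lipschitz constant that does not depend on the width of the layer. They join the maps on a grid and fill the squares by a planar extension theorem.

We apply this idea along orbits. At a large scale, $f$ is close to a genuine bi-Lipschitz map on each flow box. The space is covered by boundedly many families of disjoint boxes, with a bound independent of the scale. Hence boundedly many cut-offs suffice. Approximation by compactness followed by finitely many rounds of gluing is a scheme of Tukia and Väisälä [22], and the passage to large scales recalls Farrell and Hsiang [9].

**Remark 1.2 (The cut-off).** We need the cut-off in every dimension, depending continuously on the position across orbits. Its existence for a single map belongs to Sullivan's theory [19, 21], and we do not claim it as new. We obtain the parametric form from an explicit formula, without hyperbolic manifolds. The formula draws on the wrapping constructions of [2, 6, 18], on Sullivan's use of ever smaller copies of a map, and on the device of splitting a deformation into many small steps [11].

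Section 2 collects the tools and Section 3 states the results. They are proved in Section 4, using the cut-off constructed in Section 5.

## 2 Preliminaries

Let $d\ge1$. We write $B(x,r)$ for open balls in $\mathbb R^d$ and put $B_r=B(0,r)$. A map $g$ is *$L$-bi-Lipschitz* if
$$L^{-1}|y-y'|\le|g(y)-g(y')|\le L|y-y'|.$$
It is *locally $L$-bi-Lipschitz* if this holds near each point of its open domain. We use invariance of domain, the Brouwer degree, and Borsuk's theorem: a continuous odd map $\bar B_R\to\mathbb R^d$ with no zero on $\partial B_R$ has odd degree at $0$; see [4].

**Lemma 2.1.**

(a) A proper, locally $K$-bi-Lipschitz map $\mathbb R^d\to\mathbb R^d$ is a $K$-bi-Lipschitz homeomorphism.

(b) Let $h:B(x,20)\to\mathbb R^d$ be continuous and locally injective, with $|h(y)-y|<1$. Then $h$ is injective on $B(x,17)$, and $h(B(x,17))\supset B(x,16)$.

*Proof.* (a) A proper local homeomorphism is a covering, so the map is a homeomorphism. The local bounds for it and its inverse add up along segments.

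(b) For $y\in B(x,18)$, all preimages lie in $B(x,19)$, and $\deg(h,B(x,19),y)=1$ by the linear homotopy. The local degrees of $h$ are all $1$ or all $-1$. So $y$ has exactly one preimage, and both claims follow. ∎

**Theorem 2.2 (see [7, Chapter 1]).** The following hold for separable metrizable spaces.

1. Passing to a subspace does not raise the dimension.
2. A countable union of closed subsets of dimension at most $j$ has dimension at most $j$.
3. For $j\ge0$, a subset $Z\subset T$ has $\dim Z\le j$ if and only if $T$ has a countable base of open sets $V$ with $\dim(Z\cap\partial V)\le j-1$.
4. In a zero-dimensional space, disjoint closed sets are separated by a clopen set.

### 2.1 Slices and cocycles

**Definition 2.3.** A *free $\mathbb R^d$-space* is a compact metrizable space $X$ with a continuous free action $(x,t)\mapsto x+t$. A set $T\subset X$ is an *$R$-slice* if $(s,t)\mapsto s+t$ maps $T\times B_R$ homeomorphically onto an open set, called a *box*.

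Slices are locally compact and meet each orbit in a countable set. Translates and relatively open subsets of $R$-slices are $R$-slices. The next two lemmas are standard.

**Lemma 2.4.** For every $R\ge1$, each $x\in X$ lies in an $R$-slice.

*Proof.* Choose a continuous $\varphi\ge0$ with $\varphi(x)>0$ that vanishes near the compact set $x+(\bar B_{6R}\setminus B_1)$. For $y$ in an open neighborhood $G$ of $x$ we have $\varphi(y)>0$, and $\varphi(y+t)=0$ when $1\le|t|\le6R$. On $G+B_{2R}$ put
$$\tau(y)=-\int_{B_{4R}}t\,\varphi(y+t)\,dt\Big/\int_{B_{4R}}\varphi(y+t)\,dt .$$
Then $\tau(y+a)=\tau(y)+a$ for $y\in G$ and $|a|<2R$. Subtract the constant $\tau(x)$ from $\tau$, and shrink $G$ so that $|\tau|<R$ on $G$. Let $T=\{y-\tau(y):y\in G\}$. The set $T+B_R=\{y\in G+B_{2R}:|\tau(y)|<R\}$ is open, and $y\mapsto(y-\tau(y),\tau(y))$ is the required inverse. ∎

**Lemma 2.5.** Let $Y$ be a free $\mathbb R^d$-space and $P$ a compact metrizable space. Let $H:P\times[0,1]\to Y$ be continuous, with each path $H(p,\cdot)$ contained in one orbit. Then $H(p,1)=H(p,0)+b(p)$ for a continuous $b:P\to\mathbb R^d$.

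*Proof.* After subdividing $[0,1]$, we may assume that each path lies in a box. The paths for nearby $p$ then lie in the same box. The slice coordinate of a path is continuous and takes countably many values, so it is constant. Thus $b(p)$ is locally the difference of the ball coordinates of the endpoints. ∎

A continuous map $f:X\to Y$ is *foliated* if it sends orbits into orbits. Applying Lemma 2.5 to the paths $\lambda\mapsto f(x+\lambda t)$ gives
$$f(x+t)=f(x)+c(x,t),$$
where $c$ is a *cocycle*: a continuous map $X\times\mathbb R^d\to\mathbb R^d$ with
$$c(x,t+t')=c(x,t)+c(x+t,t').$$

Two foliated maps are *leafwise homotopic* if they are joined by a homotopy whose paths stay in orbits. By Lemma 2.5, this means that they are $f$ and $f+u$ for a continuous $u:X\to\mathbb R^d$. The cocycle of $f+u$ is
$$c_u(x,t)=c(x,t)+u(x+t)-u(x).$$
A foliated map is a *leafwise homotopy equivalence* if it has a foliated inverse up to leafwise homotopy.

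### 2.2 Cantor systems

A *Cantor system* is a continuous $\mathbb Z^d$-action on a Cantor set $X$, again written additively. Its suspension $\Sigma X$ is the quotient of $X\times\mathbb R^d$ by $(x,v+t)\sim(x+v,t)$, $v\in\mathbb Z^d$. We regard $X$ as a subset of $\Sigma X$. If the system is free, then $\Sigma X$ is a $d$-dimensional free $\mathbb R^d$-space covered by boxes with totally disconnected slices.

**Definition 2.6 (from [15], in the form given in [14]).** Let $X,Z$ be free Cantor systems. A *bounded orbit injection* is a continuous open injection $\theta:X\to Z$ with two properties:

- $x$ and $x'$ share an orbit if and only if $\theta(x)$ and $\theta(x')$ do;
- the map $\gamma:X\times\mathbb Z^d\to\mathbb Z^d$ defined by $\theta(x+v)=\theta(x)+\gamma(x,v)$ is continuous.

Two free minimal Cantor systems are *bounded orbit injection equivalent* if both admit such injections into a common free minimal Cantor system.

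## 3 Main results

The central statement characterizes time changes up to cohomology.

**Theorem 3.1.** Let $X$ be a finite-dimensional free $\mathbb R^d$-space and $c$ a cocycle. The following are equivalent.

(a) There is $R>0$ such that $c(x,t)\neq0$ for all $x\in X$ and $|t|\ge R$.

(b) There are a continuous $u:X\to\mathbb R^d$ and $K\ge1$ such that every $c_u(x,\cdot)$ is a $K$-bi-Lipschitz homeomorphism of $\mathbb R^d$.

Call a foliated homeomorphism a *bi-Lipschitz orbit equivalence* if its cocycle consists of $K$-bi-Lipschitz homeomorphisms of $\mathbb R^d$ for a single $K$.

**Corollary 3.2.** Let $f:X\to Y$ be a foliated map between free $\mathbb R^d$-spaces, with $\dim X<\infty$. The following are equivalent.

1. $f$ is a leafwise homotopy equivalence.
2. $f$ induces a bijection between the sets of orbits, and its cocycle satisfies (a).
3. $f$ is leafwise homotopic to a bi-Lipschitz orbit equivalence.

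If $X$ and $Y$ are covered by boxes with totally disconnected slices, then every homotopy equivalence $X\to Y$ is homotopic to a bi-Lipschitz orbit equivalence.

The last assertion applies to spaces of aperiodic tilings of finite local complexity. It also leads to the answer to the question of Section 1.

**Corollary 3.3.** For free minimal Cantor $\mathbb Z^d$-systems $X$ and $Y$, with any $d\ge1$, the following are equivalent.

1. $X$ and $Y$ are bounded orbit injection equivalent.
2. $\Sigma X$ and $\Sigma Y$ are homotopy equivalent.
3. $\Sigma X$ and $\Sigma Y$ are homeomorphic.
4. There is a bi-Lipschitz orbit equivalence $\Sigma X\to\Sigma Y$.

**Remark 3.4.**

1. By Corollary 3.3, the $C^*$-algebraic condition of [14] classifies these suspensions up to homeomorphism in every dimension.
2. The proof bounds $K$ by a polynomial in the constant $L$ of Lemma 4.1, and the polynomial depends only on $d$ and $\dim X$. The bound on $u$ comes from compactness and is not explicit.
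3. Actions with periodic points, and infinite-dimensional spaces, are not treated here.

## 4 Proofs

### 4.1 Proof of Theorem 3.1: necessity of (a)

If (b) holds, then $|c(x,t)|\ge|t|/K-2\max|u|$. This is positive for large $|t|$. ∎

### 4.2 Proof of Theorem 3.1: sufficiency of (a)

We first show that $c$ is a quasi-isometry on each orbit. For $\mathbb Z^d$-cocycles, growth estimates of this kind go back to [10].

**Lemma 4.1.** If (a) holds, there are $L\ge1$ and $\delta\ge0$ such that every map $\phi=c(x,\cdot)$ satisfies
$$L^{-1}|t-t'|-\delta\le|\phi(t)-\phi(t')|\le L|t-t'|+\delta. \tag{4.1}$$

*Proof.* By the cocycle identity we may take $t'=0$. The upper bound follows by splitting $t$ into steps of length at most one.

Let $\omega=\min\{|c(x,t)|:x\in X,\ |t|=R\}>0$. For $0\le\lambda\le\frac12$ put
$$H_\lambda(t)=c(x-\lambda t,t)=c(x,(1-\lambda)t)-c(x,-\lambda t).$$
Then $|H_\lambda|\ge\omega$ on $\partial B_R$, $H_0=c(x,\cdot)$, and $H_{1/2}$ is odd. By Borsuk's theorem, $c(x,B_R)\supset B_\omega$ for every $x$.

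Write $c(x,t)$ as a sum of $n\le|c(x,t)|/\omega+1$ vectors in $B_\omega$. Realizing them one after another, we find $a$ with $|a|\le nR$ and $c(x,a)=c(x,t)$. Then $c(x+a,t-a)=0$, so $|t-a|<R$. Hence $|t|\le R(|c(x,t)|/\omega+2)$. ∎

**Lemma 4.2.** Given $L$ and $\eta>0$, there is $\delta>0$ such that every $\phi:\mathbb R^d\to\mathbb R^d$ satisfying (4.1) is within $\eta/2$, on $\bar B_4$, of an $L$-bi-Lipschitz homeomorphism of $\mathbb R^d$.

*Proof.* Otherwise take counterexamples $\phi_n$ with $\delta_n\to0$ and $\phi_n(0)=0$. A subsequence converges on $\mathbb Q^d$. The limit extends to an $L$-bi-Lipschitz map, which is a homeomorphism by Lemma 2.1(a). By (4.1) the convergence is locally uniform, a contradiction. ∎

The next lemma is a version of the known marker and long-cover theorems [8, 13, 20]. What matters is that $m$ does not depend on the action.

**Lemma 4.3.** Let $\dim X\le k$. There is $m=m(d,k)$ such that, for every open cover $\mathcal W$ of $X$, there are $4$-slices $T_1,\dots,T_m$ and compact sets $S_i\subset T_i$ with these properties:

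- $X=\bigcup_i(S_i+B_1)$;
- each $T_i$ is a finite disjoint union of relatively open sets, each contained in a member of $\mathcal W$.

*Proof.* Fix a finite set $\Gamma\subset\mathbb R^d$ with $B_{10}\subset\Gamma+B_1$. By Lemma 2.4 and compactness, there are finitely many $9$-slices $T^l$ and compact sets $A^l\subset T^l$ with $X=\bigcup_l(A^l+B_1)$. We take the slices so small that each $T^l+v$, $v\in\Gamma$, lies in a member of $\mathcal W$. Choose relatively compact open sets $V^l\subset T^l$ containing $A^l$.

*Step 1: $X$ is a union of $k+1$ invariant sets, each meeting every $T^l$ in dimension at most zero.*

Suppose that $Z$ is invariant and $\dim(Z\cap T^l)\le j$ for all $l$, where $j\ge1$. Each $T^l$ has a countable base of relatively compact open sets $V$ with $\dim(Z\cap\partial V)\le j-1$. Let $Z'$ be the union of the orbits in $Z$ that meet one of these boundaries. Then $\dim((Z\setminus Z')\cap T^l)\le0$.

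The set $Z'\cap T^i$ is a countable union of the relatively closed sets
$$Z\cap T^i\cap(\partial V+v+\bar B_1),\qquad v\in\mathbb Q^d.$$
Each of them embeds in $Z\cap\partial V$. Indeed, if $s=b+v+t$ with $s\in T^i$, $b\in\partial V\subset T^l$ and $|t|\le1$, then $b$ is the $T^l$-coordinate of $s-v$, and $s$ is the $T^i$-coordinate of $b+v$. So $\dim(Z'\cap T^i)\le j-1$. Starting from $Z=X$ and $j=k$, and repeating with $Z'$, proves the claim.

*Step 2: markers for one such set $Z$.*

We successively choose sets $C^l\subset Z\cap V^l$, clopen in $Z\cap T^l$, with
$$(Z\cap A^l)\setminus\bigcup_{i<l}(C^i+B_9)\subset C^l,\qquad C^l\cap\bigcup_{i<l}(C^i+\bar B_8)=\emptyset .$$
For an earlier index $i$, the set $C^i$ is closed in $Z$, because $V^i$ has compact closure in $T^i$. Since $Z$ is invariant, $C^i+\bar B_8$ is closed in $Z$ and $C^i+B_9$ is open in $Z$. So Theorem 2.2(4) provides $C^l$.

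The sets $C^l+\bar B_4$ are disjoint and closed in $Z$. They therefore have disjoint open neighborhoods $O^l$ in the metrizable space $X$. Put
$$U_Z=\bigcup_l\{s\in T^l:s+\bar B_4\subset O^l\}.$$
This is a $4$-slice containing all the $C^l$, and $Z\subset U_Z+B_{10}$.

Finally, let the $T_i$ be the $m=(k+1)|\Gamma|$ slices $U_Z+v$ with $v\in\Gamma$. The open sets $T_i+B_1$ cover $X$. Exhausting each $T_i$ by relatively compact open sets gives the $S_i$. ∎

Let $U\subset X$ be open. A *$(K,\eta)$-correction on $U$* is a continuous $u:U\to\mathbb R^d$ with $|u|\le\eta$ such that, for every $x\in X$, the map
$$t\mapsto c(x,t)+u(x+t)$$
is locally $K$-bi-Lipschitz on $\{t:x+t\in U\}$. This condition is local in $U$. By the cocycle identity, it can be checked from any base point $x$ of the orbit.

In the next statement, $M$ and $\varepsilon_0$ are the constants of Theorem 5.1. They depend only on $d$.

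**Proposition 4.4.** Let $T$ be a $4$-slice. Let $s\mapsto g_s$ be a locally constant family of $L$-bi-Lipschitz homeomorphisms of $\mathbb R^d$, indexed by $s\in T$, with $|g_s-c(s,\cdot)|\le\eta$ on $\bar B_4$. Let $A'=S+\bar B_r$, where $S\subset T$ is compact and $r\le2$.

Suppose that $A\subset X$ is compact, $0<w\le1$, and there is a $(K,\eta)$-correction on a neighborhood of $A+\bar B_w$. If $2L\eta\le\varepsilon_0w$, then there is a $(K',C\eta)$-correction on a neighborhood of $A\cup A'$, where
$$K'=L(18KL)^M,\qquad C=12ML^2+1 .$$

*Proof.* Let $u$ be the given correction and $U$ its domain. Put
$$O=\{(s,t)\in T\times B_4:s+t\in U\},\qquad E=\{(s,t)\in S\times\bar B_r:s+t\in A\}.$$
Then $E$ is compact, and $(s,t+a)\in O$ whenever $(s,t)\in E$ and $|a|\le w$. On $O$ define
$$h(s,t)=g_s^{-1}\big(c(s,t)+u(s+t)\big).$$
This map is continuous and locally $KL$-bi-Lipschitz in $t$, and $|h(s,t)-t|\le2L\eta$. Let $\tilde h$ be given by Theorem 5.1. On the box $T+B_4$ define
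$$u'(s+t)=g_s(\tilde h(s,t))-c(s,t).$$
Then $u'$ is a $(K',C\eta)$-correction. It equals $u$ on an open neighborhood $G$ of $A\cap A'$, because $\tilde h=h$ near $E$.

The compact sets $A\setminus G$ and $A'\setminus G$ are disjoint. Choose disjoint open neighborhoods $G_1\subset U$ and $G_2\subset T+B_4$ of them. The function equal to $u$ on $G\cup G_1$ and to $u'$ on $G\cup G_2$ is the required correction. ∎

*Proof of sufficiency.* Take $L$ from Lemma 4.1, $m$ from Lemma 4.3 and $C$ from Proposition 4.4. Put $w=1/m$, and choose $\eta>0$ with $2LC^m\eta\le\varepsilon_0w$.

For $\lambda>0$, replace the action by $(x,t)\mapsto x+\lambda t$ and the cocycle by $\lambda^{-1}c(x,\lambda t)$. This leaves $L$ and $m$ unchanged and divides $\delta$ by $\lambda$. If $u$ satisfies (b) for the new data, then $\lambda u$ satisfies it for the old. So we may assume that $\delta$ is as small as Lemma 4.2 requires.

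Each $x$ then has a neighborhood in which all the maps $c(y,\cdot)$ are within $\eta$, on $\bar B_4$, of one $L$-bi-Lipschitz homeomorphism. Apply Lemma 4.3 to this cover. Each resulting slice $T_i$ carries a family $g_s$ as in Proposition 4.4.

For $0\le j\le m$ let
$$A_j=\bigcup_{i\le j}(S_i+\bar B_{2-jw}).$$
We claim that there is a $(K_j,C^j\eta)$-correction near $A_j$, where $K_0=1$ and $K_{j+1}=L(18K_jL)^M$. For $j=0$ the set is empty. To pass from $j$ to $j+1$, put $r=2-(j+1)w$ and apply Proposition 4.4, with $C^j\eta$ in place of $\eta$, to
$$A=\bigcup_{i\le j}(S_i+\bar B_r),\qquad A'=S_{j+1}+\bar B_r .$$
Here $A+\bar B_w=A_j$ and $A\cup A'=A_{j+1}$, so the claim follows.

Since $A_m=X$, we obtain a correction $u$ on all of $X$. Each $c_u(x,\cdot)$ is locally $K_m$-bi-Lipschitz, and it is proper by (4.1). Lemma 2.1(a) gives (b). ∎

### 4.3 Proofs of Corollaries 3.2 and 3.3

*Proof of Corollary 3.2.* Assume (1), and let $f'$ be a leafwise homotopy inverse. It inverts $f$ on the sets of orbits, and $f'(f(x))=x+a(x)$ with $a$ continuous. If $c(x,t)=0$, then $f(x+t)=f(x)$, and freeness gives $t+a(x+t)=a(x)$. Thus $|t|\le2\max|a|$, which proves (2).

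Assume (2), and take $u$ from Theorem 3.1. The map $f+u$ is bijective on the sets of orbits and sends each orbit bijectively onto an orbit. It is a continuous bijection of compact metrizable spaces, hence a homeomorphism. This proves (3). Its inverse is foliated, so (3) implies (1).

If the slices are totally disconnected, then every path stays in one orbit. So every continuous map is foliated and every homotopy is leafwise. This gives the last assertion. ∎

*Proof of Corollary 3.3.* Clearly (4) ⇒ (3) ⇒ (2), and Corollary 3.2 gives (2) ⇒ (4).

*(1) ⇒ (3).* It suffices to show that a bounded orbit injection $\theta:X\to Z$ into a minimal system yields a homeomorphism $\Sigma X\to\Sigma Z$. Let $\Lambda(t)=\prod_i(1-|t_i|)_+$, and define
$$f(x+t)=\theta(x)+\sum_{v\in\mathbb Z^d}\Lambda(t-v)\gamma(x,v),\qquad x\in X,\ t\in\mathbb R^d .$$
The cocycle identity for $\gamma$ and $\sum_v\Lambda(t-v)=1$ show that $f$ is well defined. It is a foliated extension of $\theta$. It is injective on the set of orbits by Definition 2.6. It is onto the set of orbits because every orbit of $Z$ meets the open set $\theta(X)$.

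It remains to check (a) for the cocycle $c$ of $f$. Fix $e\in\mathbb Z^d$. The sets $\{x:\gamma(x,v)=e\}$, $v\in\mathbb Z^d$, are open and disjoint. Their union is the compact set $\{x:\theta(x)+e\in\theta(X)\}$. So only finitely many of them are nonempty. Consequently $|\gamma(x,v)|\to\infty$ as $|v|\to\infty$, uniformly in $x$.

Given $y\in\Sigma X$ and $t$, write $y=x+a$ and $a+t=v+a'$, with $x\in X$, $v\in\mathbb Z^d$ and $a,a'\in[0,1)^d$. Then
$$c(y,t)=\gamma(x,v)+c(x+v,a')-c(x,a).$$
The last two terms are bounded, so (a) holds. Corollary 3.2 provides the homeomorphism.

*(4) ⇒ (1).* Let $F:\Sigma X\to\Sigma Y$ be a bi-Lipschitz orbit equivalence with cocycle $c$ and constant $K$. Fix an integer $n>2K\sqrt d$. Let $v\in\mathbb Z^d$ act on $Z=Y+n^{-1}\mathbb Z^d\subset\Sigma Y$ by $z\mapsto z+v/n$. This is a free minimal Cantor system, and the inclusion $Y\to Z$ is a bounded orbit injection.

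Near each point of $X$ there is a continuous $b$ with $|b|\le\sqrt d/n$ and $F(x)+b(x)\in Z$. A clopen partition makes $b$ global. Put $\theta(x)=F(x)+b(x)$. Then $x,x'$ share an orbit exactly when $\theta(x),\theta(x')$ do. The cocycle of $\theta$ is
$$n\big(c(x,v)+b(x+v)-b(x)\big).$$
It is continuous, and it is nonzero for $v\ne0$ by the choice of $n$. So $\theta$ is injective.

To see that $\theta$ is open, let $z_i\to\theta(x)$ in $Z$. Then $F^{-1}(z_i-b(x))=x_i+t_i$, with $x_i\to x$ in $X$ and $t_i\to0$. Hence
$$z_i=\theta(x_i)+\big(c(x_i,t_i)+b(x)-b(x_i)\big).$$
The vector in brackets lies in $n^{-1}\mathbb Z^d$ and tends to zero. So $z_i=\theta(x_i)$ for large $i$. ∎

## 5 Cut-off technique with continuous dependence on parameters

We now prove the replacement for convex interpolation used in Proposition 4.4. A subscript $p$ denotes restriction to a fixed parameter.

**Theorem 5.1.** There are $M\in\mathbb N$ and $\varepsilon_0>0$, depending only on $d$, with the following property. Let $P$ be metrizable and $w>0$. Let $E\subset P\times\mathbb R^d$ be compact, and let $O\subset P\times\mathbb R^d$ be an open set containing $(p,y+t)$ whenever $(p,y)\in E$ and $|t|\le w$. Let $h:O\to\mathbb R^d$ be continuous, with every $h_p$ locally $L$-bi-Lipschitz and
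$$|h_p(y)-y|\le\varepsilon\le\varepsilon_0w .$$
Then there is a continuous $\tilde h:P\times\mathbb R^d\to\mathbb R^d$ such that:

1. every $\tilde h_p$ is an $(18L)^M$-bi-Lipschitz homeomorphism of $\mathbb R^d$;
2. $|\tilde h_p(y)-y|\le6M\varepsilon$;
3. $\tilde h=h$ on a neighborhood of $E$.

### Part 1 of the proof: Overview

We attach rescaled copies of $h$ to the vertices of a grid that becomes finer toward the edge of a transition layer. Neighboring copies are conjugate by affine maps. These affine maps can be interpolated in $N$ small steps, and an alternating product of the resulting conjugates of $h$ joins the copies.

Fix the constants
$$\nu=3\lceil20\sqrt d+1\rceil^d,\qquad N=600\nu,\qquad M=(2N)^\nu,\qquad\varepsilon_0=(2\cdot10^5M)^{-1}.$$
By scaling we may assume $w=200$, so that $M\varepsilon\le10^{-3}$.

The set $O'=\{(p,y):\{p\}\times\bar B(y,200)\subset O\}$ is open and contains $E$. Choose a continuous $\zeta:P\times\mathbb R^d\to[0,1]$ that equals $1$ near $E$ and $0$ outside $O'$. Put
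$$\rho(p,y)=\max_{|t|\le101}\Big(\zeta(p,y+t)-\tfrac1{100}(|t|-1)_+\Big).$$
This function is continuous, with values in $[0,1]$. The maximum equals the supremum over all $t\in\mathbb R^d$, so $\rho_p$ is $\frac1{100}$-Lipschitz. Moreover:

- if $\zeta(p,x)=1$, then $\rho_p=1$ on $B(x,1)$;
- if $\rho_p(x)>0$, then $h_p$ is defined on $B(x,20)$.

We suppress $p$ until the last step. Let $\Omega=\{\rho>0\}$, and set $\tilde h=\mathrm{id}$ outside $\Omega$.

### Part 2 of the proof: The grid and the definition of $\tilde h$

*Step 1: the grid.* Let $Q$ be the set of pairs $q=(j,z)$ with $j\ge0$ an integer and $z\in2^{-j}d^{-1/2}\mathbb Z^d$. Fix a linear order on $Q$.

Choose a $1$-Lipschitz function $\xi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Choose a $10$-Lipschitz function $\psi$ that equals $1$ on $[0.6,1.6]$ and $0$ outside $(0.5,1.7)$. Both take values in $[0,1]$. Put
$$\alpha_q(y)=z+2^j(y-z),\qquad\chi_q(y)=\xi(2^j|y-z|)\,\psi(2^j\rho(y)).$$

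Call $D=B(x,r/10)$ a *good ball* if $|\rho-r|\le r/50$ on $D$. Then $r<1.03$. Write $\frac12D=B(x,r/20)$. Every $x\in\Omega$ is the center of a good ball with $r=\rho(x)$. For a good ball let
$$I(D)=\{(j,z)\in Q:\tfrac13\le2^jr\le2,\ |z-x|\le5r\}.$$
This set has at most $\nu$ elements, and the following hold.

- If $q\notin I(D)$, then $\chi_q=0$ on $D$. Indeed, $\chi_q(y)\neq0$ with $y\in D$ forces $0.49<2^jr<1.74$ and $|z-x|<2^{1-j}+r/10<5r$.
- Some $\chi_q$ equals $1$ on $D$. To see this, choose $j\ge0$ with $\frac34\le2^jr\le\frac32$ and $z$ with $|z-x|\le2^{-j-1}$.
- If $q\in I(D)$, then $\chi_q$ is $(3/r)$-Lipschitz and $\alpha_q(D)\subset B(x,16)$.

*Step 2: words.* For a ball $\Delta$, let $\mathbb F(\Delta)$ be the free group with one generator $[\pi]$ for each map $\pi:\Delta\to\mathbb R^d$. For finite $I\subset Q$ we define words $\mathsf w(I;\pi)$ recursively, starting from $\mathsf w(\emptyset;\pi)=[\pi]$.

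Let $q$ be the largest element of $I$, and let $I'=I\setminus\{q\}$. For a number or function $\sigma$ write $\pi_\sigma=\pi+\frac\sigma N(\alpha_q-\pi)$. Set
$$\mathsf w(I;\pi)=\mathsf w(I';\pi_{\chi_q})\prod_{i=1}^{N-1}\mathsf w(I';\pi_i)^{-1}\,\mathsf w(I';\pi_{i+\chi_q}). \tag{5.1}$$
This word has $(2N-1)^{|I|}$ letters, and its construction commutes with restriction to a smaller ball. Two facts hold in $\mathbb F(\Delta)$.

**(W1)** If $q\in I$ and $\chi_q=0$ on $\Delta$, then $\mathsf w(I;\pi)=\mathsf w(I\setminus\{q\};\pi)$.

**(W2)** If $q\in I$ and $\chi_q=1$ on $\Delta$, then $\mathsf w(I;\pi)$ does not depend on $\pi$.

Suppose first that $q$ is the largest element. If $\chi_q=0$, then (5.1) cancels to $\mathsf w(I';\pi)$. If $\chi_q=1$, it telescopes to $\mathsf w(I';\pi_N)=\mathsf w(I';\alpha_q)$. If $q$ is not the largest element, apply induction on $|I|$ to each factor. This gives (W1) directly. For (W2), all the words $\mathsf w(I';\cdot)$ are then one and the same element, and (5.1) reduces to that element.

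For a good ball $D$, put $\mathsf w_D=\mathsf w(I(D);\alpha_{q_0})$ with any $q_0\in I(D)$.

*Step 3: the letters of $\mathsf w_D$.* Every map $\pi$ that occurs in $\mathsf w_D$ takes $D$ into $B(x,16)$, being a pointwise convex combination of the $\alpha_q$.

Let $\mathcal K=\{a\,\mathrm{Id}:\frac13\le a\le2\}$, and measure distances in the operator norm. For $q\in I(D)$ we have $r\nabla\alpha_q\in\mathcal K$. Each level of the recursion replaces $\pi$ by $(1-s)\pi+s\alpha_q$, where $0\le s\le1$ and $|\nabla s|\le3/(Nr)$. The gradient of the new map is
$$(1-s)\nabla\pi+s\nabla\alpha_q+(\alpha_q-\pi)\otimes\nabla s .$$
Since $\mathcal K$ is convex, the distance from $r\nabla\pi$ to $\mathcal K$ grows by at most $32\cdot3/N<1/(6\nu)$. So it is at most $\frac16$ almost everywhere for every letter. Integrating along segments gives
$$\frac{|y-y'|}{6r}\le|\pi(y)-\pi(y')|\le\frac{3|y-y'|}{r}\qquad(y,y'\in D). \tag{5.2}$$
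By invariance of domain, $\pi(D)$ contains the ball with center $\pi(y)$ and radius $\operatorname{dist}(y,\partial D)/(6r)$.

By Lemma 2.1(b), $h$ and $h^{-1}$ are defined and injective on $B(x,16)$. Therefore $\pi^{-1}\circ h^{\pm1}\circ\pi$ is defined at all points farther than $6r\varepsilon$ from $\partial D$. It is injective and locally $18L$-bi-Lipschitz, and it moves points by at most $6r\varepsilon$.

*Step 4: the definition.* For $y\in\frac12D$, define $\tilde h(y)$ by evaluating $\mathsf w_D$ at $y$, reading $[\pi]^{\pm1}$ as $\pi^{-1}\circ h^{\pm1}\circ\pi$. There are at most $M$ letters. All intermediate points stay within $6rM\varepsilon\le0.006r$ of $y$, so each letter can be applied.

We check that the value does not depend on $D$. Let $y\in\frac12D\cap\frac12D'$, and put $\Delta=B(y,\rho(y)/30)\subset D\cap D'$. The intermediate points of both evaluations lie in $\Delta$. A letter sends $y_0$ to the unique $y_1\in\Delta$ that solves
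$$\pi(y_1)=h(\pi(y_0))\qquad\text{or}\qquad h(\pi(y_1))=\pi(y_0),$$
according to its sign. This involves only $\pi|_\Delta$. Adjacent letters that cancel in $\mathbb F(\Delta)$ return the point to where it was. So the value at $y$ depends only on the class of the word in $\mathbb F(\Delta)$.

By (W1), we may replace both $I(D)$ and $I(D')$ by the set of those $q$ for which $\chi_q\not\equiv0$ on $\Delta$. This set contains an index with $\chi_q=1$ on $\Delta$. By (W2), the two words have the same class. Thus $\tilde h$ is well defined.

### Part 3 of the proof: Properties of $\tilde h$

*Step 1: displacement and agreement with $h$.* Using the good ball centered at $y$ with $r=\rho(y)$, we get
$$|\tilde h(y)-y|\le6M\varepsilon\,\rho(y)\le0.006\,\rho(y). \tag{5.3}$$
This also holds outside $\Omega$, and it proves (2).

If $\zeta(x)=1$, then $D=B(x,\frac1{10})$ is good with $r=1$. On $D$ only the weights with $j=0$ can be nonzero, and for these $\alpha_q=\mathrm{id}$. By (W1) and (W2), $\mathsf w_D$ reduces to $[\mathrm{id}]$. So $\tilde h(x)=h(x)$, which proves (3).

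*Step 2: the bi-Lipschitz property.* Put $K=(18L)^M$. On each $\frac12D$, the map $\tilde h$ is injective and locally $K$-bi-Lipschitz. By (5.3), it is continuous on $\mathbb R^d$ and maps $\Omega$ into $\Omega$.

Suppose that $\tilde h(x)=\tilde h(y)$, with $x,y\in\Omega$ and $\rho(y)\le\rho(x)=r$. Then $|x-y|\le0.012r$. Both points lie in $\frac12D$ for the good ball $D=B(x,r/10)$, so $x=y$. Hence $\tilde h$ is a proper continuous injection of $\mathbb R^d$, and therefore a homeomorphism.

Both $\tilde h$ and its inverse are locally $K$-Lipschitz in $\Omega$ and equal the identity elsewhere. On a segment contained in $\Omega$, the $K$-Lipschitz bound follows at once. Split any other segment at its first and last points outside $\Omega$. The bound holds on the two end pieces by continuity, and the endpoints of the middle piece are fixed. This proves (1).

*Step 3: continuity in the parameter.* At points where $\rho(p_0,x)=0$, joint continuity follows from (5.3).

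Suppose that $r=\rho(p_0,x)>0$, and let $D=B(x,r/10)$. Since $|\rho_{p_0}-r|\le r/1000$ on $\bar D$, this ball is good for all $p$ near $p_0$. The set $I(D)$ does not depend on $p$, and the maps $\pi$ in $\mathsf w_D$ are jointly continuous in $(p,y)$. The output of each letter is the unique solution of a jointly continuous equation, and it stays in a fixed compact subset of $D$. It is therefore jointly continuous, and so is $\tilde h$. ∎

## References

1. B. Benešová, M. Kružík: Characterization of gradient Young measures generated by homeomorphisms in the plane. arXiv:1308.3377.
2. A. V. Černavskiĭ: Local contractibility of the group of homeomorphisms of a manifold. *Mat. Sb.* 79 (1969).
3. A. Clark, S. Hurder, O. Lukina: Classifying matchbox manifolds. *Geom. Topol.* 23 (2019).
4. K. Deimling: *Nonlinear Functional Analysis.* Springer, 1985.
5. M. Dymond, V. Kaluža: Planar bilipschitz extension from separated nets. arXiv:2410.22294.
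6. R. D. Edwards, R. C. Kirby: Deformations of spaces of imbeddings. *Ann. of Math.* 93 (1971).
7. R. Engelking: *Dimension Theory.* North-Holland, 1978.
8. U. Enstad, G. Favre, S. Raum: Free actions of polynomial growth Lie groups and classifiable $C^*$-algebras. Preprint, 2023.
9. F. T. Farrell, W. C. Hsiang: The topological-Euclidean space form problem. *Invent. Math.* 45 (1978).
10. H. Furstenberg, H. B. Keynes, N. G. Markley, M. Sears: Topological properties of $\mathbb R^n$ suspensions and growth properties of $\mathbb Z^n$ cocycles. *Proc. London Math. Soc.* 66 (1993).
11. M. Gromov: *Partial Differential Relations.* Springer, 1986.
12. A. Julien, L. Sadun: Tiling deformations, cohomology, and orbit equivalence of tiling spaces. *Ann. Henri Poincaré* 19 (2018).
13. D. Kasprowski, H. Rüping: Long and thin covers for flow spaces. *Groups Geom. Dyn.* 11 (2017).
14. F. Latrémolière, N. Ormes: $C^*$-algebraic characterization of bounded orbit injection equivalence for minimal free Cantor systems. arXiv:0903.1881.
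15. S. Lightwood, N. Ormes: Bounded orbit injections and suspension equivalence for minimal $\mathbb Z^2$ actions. *Ergodic Theory Dynam. Systems* 27 (2007).
16. W. Parry, D. Sullivan: A topological invariant of flows on 1-dimensional spaces. *Topology* 14 (1975).
17. S. Schwartzman: Asymptotic cycles. *Ann. of Math.* 66 (1957).
18. L. C. Siebenmann: Deformation of homeomorphisms on stratified sets. *Comment. Math. Helv.* 47 (1972).
19. D. Sullivan: Hyperbolic geometry and homeomorphisms. In: *Geometric Topology*, Academic Press, 1979.
20. G. Szabó: The Rokhlin dimension of topological $\mathbb Z^m$-actions. *Proc. London Math. Soc.* 110 (2015).
21. P. Tukia, J. Väisälä: Lipschitz approximation and quasiconformal extension. *Ann. Acad. Sci. Fenn. Ser. A I Math.* 6 (1981), 303–342.
22. P. Tukia, J. Väisälä: Quasiconformal extension from dimension $n$ to $n+1$. *Ann. of Math.* 115 (1982).
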